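# Rounding Without Losing a Good: Submodular Maximin Shares for Many Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study maximin-share (MMS) allocations of indivisible goods to $n$ agents with monotone submodular valuations. The best published guarantee is $10/27$, and polynomially many value queries cannot beat $1-1/e$. Rounding the multilinear relaxation reaches $1-1/e$ only up to one good per agent. We prove a rounding theorem that avoids this loss for almost all agents when $n$ is large, and that leaves a random reserve of goods for the others.

We give two applications, both for sufficiently large $n$.

- A polynomial-time algorithm gives all but $\varepsilon n$ agents the optimal fraction $1-1/e-\varepsilon$ of their MMS. It gives this fraction to every agent if no good is worth more than $\mathrm{MMS}/e$, or if shares are computed with $(1+\varepsilon)n$ bundles.
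- For an absolute constant $c>0$, some allocation gives every agent a $1/2+c$ fraction of her MMS. This is impossible for XOS valuations.

## 1 Introduction

A set $M$ of indivisible goods is to be divided among $n$ agents. Agent $i$ has a monotone submodular valuation $v_i$ with $v_i(\emptyset)=0$, given by a value oracle. Her share $\mathrm{MMS}_i^d$ is the largest $t$ such that $M$ contains $d$ disjoint bundles, each worth at least $t$ to her. We put $\mathrm{MMS}_i=\mathrm{MMS}_i^n$ and $\alpha=1-1/e$. We write $f(X\mid Y)=f(X\cup Y)-f(Y)$. The random set $R(y)$ contains each good $j$ independently with probability $y_j$.

Our starting point is a consequence of the cycle-cancellation theorem of Chekuri, Kulkarni, Mehta and Vondrák.

**Lemma 1** ([CKMV25]). *For every fractional allocation $x$, there is an allocation with $v_i(A_i)\ge \mathbb E\,v_i(R(x_i))-\max_j v_i(j)$ for all $i$.*

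Let $\mu_i=\max_j v_i(j)/\mathrm{MMS}_i$. Applied to the uniform fractional allocation, Lemma 1 gives agent $i$ an $\alpha-\mu_i$ fraction of her share. Thus the losses from submodularity and from indivisibility add up. We show that with many agents they need not.

**Definition.** In a *unit instance*, each of $n$ agents has a monotone submodular function $f_i:2^M\to[0,1]$ and $n$ disjoint *bundles* of value $1$. We allow $f_i(\emptyset)>0$. Given a level $\theta_i\le\alpha$, a good $j$ is *essential* for $i$ if it lies in a bundle $P$ of hers with $f_i(P-j)<\theta_i$.

**Theorem 1.** *For every $\varepsilon>0$ there are $K,\eta_0>0$ such that the following holds for every $\gamma>0$ and $n\ge n_0(\varepsilon,\gamma)$. Take a unit instance with levels $\theta_i$, rates $\eta_i\in[0,\eta_0]$ with mean $\bar\eta$, and a vector $r$ with*
$$0\le r_j\le \frac1{Kn}\sum_{i:\ j\text{ is not essential for }i}\eta_i .$$
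*Then there are random disjoint sets $X_1,\dots,X_n,Z$ such that*

1. *$Z$ is distributed as $R(r)$;*
2. *$\Pr[f_i(X_i)\ge\alpha-\varepsilon]\ge1-\eta_i-\gamma$;*
3. *$\Pr[f_i(X_i)\ge\theta_i-\varepsilon]\ge1-2K\eta_i\bar\eta-\gamma$.*

*If a given set $H$ meets every bundle in at most one good, we can also ensure $|X_i\cap H|\le1$. For fixed $\varepsilon,\gamma$, the sets can be sampled in polynomial time without knowing the bundles.*

The reserve $Z$ is linear in the rates, while the number of agents who miss their level is quadratic in them. For small rates, the reserve can therefore repair the failures.

### 1.1 Applications

| Setting | Upper bound | Prior work | This paper (large $n$) |
|---|---|---|---|
| All but $\varepsilon n$ agents, polynomial time | $\alpha+O(\varepsilon)$ [MSV08] | $10/27$ [UF23] | $\alpha-\varepsilon$ |
| Every agent, $\mu_i\le1/e$, polynomial time | $\alpha+\varepsilon$ [MSV08] | $10/27$ [UF23], $\alpha-\mu_i$ [CKMV25] | $\alpha-\varepsilon$ |
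| Every agent, $(1+\varepsilon)n$ bundles, polynomial time | $\alpha+O(\varepsilon)$ [MSV08] | $10/27$ [UF23] | $\alpha-\varepsilon$ |
| Every agent, existence | $3/4$ [GHSSY18] | $10/27$ [UF23] | $1/2+c$ |

#### 1.1.1 The optimal ratio in polynomial time

**Related work.** The guarantee for submodular valuations rose from about $0.21$ [BK20] to $1/3$ [GHSSY18] and then to $10/27$ [UF23]. Boehmer [B26] obtains $2/5$ for identical valuations. For additive valuations, Feige and Grinberg [FG26] study the regime of many agents, with a few unserved agents or a few extra bundles.

**Our contributions.** Section 3.1 proves the following. The constant $\alpha$ is optimal in each part.

**Theorem 2.** *For every $\varepsilon>0$ and $n\ge n_0(\varepsilon)$, each of the following can be achieved in randomized polynomial time.*

- *(a) All but $\varepsilon n$ agents receive $(\alpha-\varepsilon)\mathrm{MMS}_i$, and every agent receives $(1/e-\varepsilon)\mathrm{MMS}_i$.*
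- *(b) Every agent receives $(\min\{\alpha,1-\mu_i\}-\varepsilon)\mathrm{MMS}_i$.*
- *(c) Every agent receives $(\alpha-\varepsilon)\mathrm{MMS}_i^{\lceil(1+\varepsilon)n\rceil}$.*

#### 1.1.2 More than one half for every agent

**Related work.** The ratio $1/2$ is known for the subclass of separable piecewise-linear concave valuations [CKKM24]. For the larger class of XOS valuations, no ratio above $1/2$ is possible for any $n\ge2$ [GHSSY18].

**Our contributions.** Above $1/2$, an agent may need both goods of a two-good bundle, so the allocation may have to be a perfect matching with nothing to spare. Section 3.2 overcomes this obstacle.

**Theorem 3.** *There are absolute constants $c>0$ and $n_0$ such that every instance with $n\ge n_0$ submodular agents has an allocation with $v_i(A_i)\ge(\frac12+c)\mathrm{MMS}_i$ for all $i$.*

Our thresholds $n_0$ are very large and $c$ is very small. Theorem 3 is an existence result. We do not prove that every agent can always receive $(\alpha-o(1))\mathrm{MMS}_i$, and we leave this open.

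## 2 Rounding with Lists and a Reserve

The idea is to replace each large good of a bundle by a list of substitutes taken from other bundles, so that every choice from the lists is acceptable. Competition for large goods then becomes bipartite matching. To create the reserve, a few agents take the large goods of an actual bundle with one inessential good omitted. Keeping a reserve to complete an approximate matching is a familiar idea from hypergraph matching; see [RRS09].

We use three standard facts about a nonnegative monotone submodular $f$ [CCPV11, CVZ10, V10].

- **(F1)** If $d$ disjoint sets have value at least $v$, then sampling their goods at rate $t/d$ gives expected value at least $(1-e^{-t})v$.
- **(F2)** If $w_j$ are the marginal values along an ordering of $X$, then $f(X\setminus J)\ge f(X)-w(X\cap J)$ for every $J$.
- **(F3)** If all marginals are at most $\kappa$ and $E=\mathbb E f(R(y))$, then $\operatorname{Var} f(R(y))\le\kappa E$ and $\Pr[f(R(y))\le E-t]\le e^{-t^2/(2\kappa E)}$.

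We prove Theorem 1 with $8\varepsilon$ and $O(\gamma)$ in place of $\varepsilon$ and $\gamma$, both assumed small. Set
$$K=\lceil4/\varepsilon\rceil,\quad t_0=\lceil\ln(1/\varepsilon)\rceil,\quad C_0=\lceil2/\varepsilon^2\rceil,\quad \eta_0=\frac1{8Kt_0C_0},\quad \kappa=\gamma\varepsilon^2,\quad k=\lceil1/\kappa\rceil+1 .$$
Then take $L$, $\ell_0$ and $n$ sufficiently large, in this order.

### 2.1 Plans and templates

Define
$$\hat f(I,Q)=\min_{Q'\subseteq Q}\big(f(I\cup Q')+\kappa|Q\setminus Q'|\big)\le f(I\cup Q).$$
This is a monotone submodular function on two copies of $M$, with marginals at most $\kappa$ on the second copy. It equals $f(I\cup Q)$ if $f(j\mid I)\le\kappa$ for all $j\in Q$.

A *plan* consists of a pinned set $S$ with $|S|\le K$, at most $kt_0$ lists of $L$ goods each, and a vector $y\in[0,1/L]^M$.

- Its *value* is the minimum of $\mathbb E\hat f(S\cup I,R(y))$ over all *transversals* $I$, that is, all choices of one good per list.
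- Its *load* is $\mathbf 1_S+\frac1L\sum_{\text{lists }W}\mathbf 1_W+y$.
- We require that $y$ vanish on $H$, and that $|S\cap H|$ plus the number of lists meeting $H$ be at most one.

A *template of value $v$* is a triple $(S,\mathcal U,t)$. Here $|S|\le K$, $t\in\{1,t_0\}$, and $\mathcal U$ is a family of at least $\ell_0$ disjoint, possibly empty, sets. Each $U\in\mathcal U$ satisfies $f(S\cup U)\ge v$ and $|S\cap H|+|U\cap H|\le1$. The load of the template is $\mathbf 1_S+\frac t{|\mathcal U|}\sum_U\mathbf 1_U$.

**Lemma 2.** *For all prices $p\ge0$ and every template $(S,\mathcal U,t)$ of value $v$, there is a plan with pinned set $S$ and value at least $(1-e^{-t})v-\varepsilon$ whose load costs at most $1+\gamma$ times that of the template.*

*Proof.* Let $\bar p$ be the average price of a member of $\mathcal U$. At least $\gamma|\mathcal U|/6$ members cost at most $(1+\gamma/5)\bar p$. Order each of these greedily over $S$, placing its good of $H$ first if it has one. Call its first $k$ goods its *prefix*. Every other good of the member has marginal at most $\kappa$ over $S$ and the prefix.

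Let $q$ be a large multiple of $t$. By pigeonhole, there are $q$ members that agree on the length of the prefix, on whether it meets $H$, and on the price at each position up to $\gamma\bar p/(5k)$. Let $b$ be the largest price of a non-prefix part of these members, rounded up by a factor of at most $1+\gamma/5$.

Run continuous greedy [CCPV11] for time $t$ on $\phi(x,y)=\mathbb E\hat f(S\cup R(x),R(y))$. Raise $x$ at rate $1/q$ on the $q$ prefixes. Raise $y$ in the best direction $u\in[0,1/q]^{M\setminus H}$ with $p\cdot u\le b$.

The average of the $q$ non-prefix parts is a feasible direction. Each member, split between the two copies, has $\hat f$-value at least $v$ together with $S$. Hence $\phi$ grows at rate at least $v-\phi$. Allowing for discretization, the process ends with $\phi\ge(1-e^{-t})v-\varepsilon/4$ and $y\le t/q\le1/L$.

Split the $q$ goods at each position into $t$ equal groups, each of $x$-mass one. Choosing one uniform good per group, instead of sampling independently, does not decrease the expectation [CCPV11]. Values are at most $1$, so at least an $\varepsilon/2$ fraction of these choices $I$ satisfy
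$$\mathbb E\hat f(S\cup I,R(y))\ge(1-e^{-t})v-3\varepsilon/4 .$$

Erdős [E64] proved that a subset of fixed positive density in a product of boundedly many sufficiently large sets contains a product of $L$-element sets. Take these sets as the lists. The lists and $y$ together cost at most $t\big((1+\gamma/5)^2+\gamma/5\big)\bar p\le(1+\gamma)t\bar p$. ∎

**Lemma 3.** *For each agent $i$ there are $w\in[1-\gamma,1]$ and a weighted family of templates with these properties.*

- *Plain templates, with $S=\emptyset$, $t=1$ and value $1-\varepsilon$, have total weight $w(1-\eta_i)$.*
- *Pinned templates, with $t=t_0$ and value $\theta_i-\varepsilon$, have total weight $w\eta_i$.*
- *The total load on a good is at most $1/n$, and at most $(1-\eta_i/K)/n$ if the good is not essential.*
- *The templates that pin any one good have total weight at most $\eta_i/n$.*

*Proof.* Order each bundle $P$ greedily, with its good of $H$ first. Its first $K$ goods are its *core*, and the rest are its *tail* $Q_P$. The marginals in the tail are at most $1/(K-1)$, so the tail splits into $K$ groups, each with marginals summing to at most $\varepsilon$.

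We first cluster the bundles. Suppose $N$ bundles are still unclustered, and put $\ell=\lfloor N/C_0\rfloor$. For a subfamily $\mathcal C$, let $U(\mathcal C)$ be the union of its tails, each included independently with probability $1/\ell$. Start with all $N$ bundles in $\mathcal C$. Delete $P$ whenever
$$\mathbb E f_i(Q_P\mid U(\mathcal C-P))>\varepsilon^2 .$$
Each deletion lowers $\mathbb E f_i(U(\mathcal C))$ by more than $\varepsilon^2/\ell$, so there are at most $\ell/\varepsilon^2\le N/2$ deletions. The survivors form a cluster. Repeat on the deleted bundles until fewer than $4C_0\ell_0\le\gamma n$ remain, and discard those. Let $wn$ be the number of clustered bundles.

For $P$ in a cluster $\mathcal C$, distribute the other tails of $\mathcal C$ uniformly among $\ell$ classes. The union $U$ of a class has $f_i(Q_P\mid U)\le\varepsilon$ with probability at least $1-\varepsilon$. So some outcome gives a family $\mathcal U_P$ of at least $\ell/2\ge N/(4C_0)$ such unions.

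For each $a\in[K]$, create the following templates.

- One plain template of weight $w(1-\eta_i)/K$. Its members are the clustered bundles, each with its $a$-th tail group removed.
- For each clustered $P$, one template $(S,\mathcal U_P,t_0)$ of weight $\eta_i/(Kn)$. Here $S$ is the core of $P$, with its $a$-th good removed if that good exists and is not essential.

The values follow from (F2) and the choice of $\mathcal U_P$. The load bounds for core goods are immediate. A tail good has load at most $(1-1/K+4t_0C_0\eta_i)/n\le(1-\eta_i/K)/n$. ∎

### 2.2 Proof of Theorem 1

**A fractional solution.** For prices $p,p'\ge0$, let a plan cost $p\cdot\text{load}+p'(S)$. By Lemmas 2 and 3, agent $i$ has a plain plan $\pi$ (with $S=\emptyset$) of value at least $\alpha-2\varepsilon$ and a pinned plan $\pi'$ of value at least $\theta_i-3\varepsilon$ such that
$$(1-7\gamma)\big[(1-\eta_i)\operatorname{cost}(\pi)+\eta_i\operatorname{cost}(\pi')\big]\le\frac{1-4\gamma}{n}\sum_j\Big[p_j\Big(1-\frac{\eta_i}{K}\mathbf 1_{j\text{ not essential}}\Big)+\eta_ip'_j\Big].\tag{1}$$

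Sum (1) over the agents and apply LP duality. We obtain, for each agent, a distribution that proposes a plain plan with probability $(1-7\gamma)(1-\eta_i)$, a pinned plan with probability $(1-7\gamma)\eta_i$, and otherwise nothing. Let $\xi_j,\lambda_j,s_j$ be the total expected loads on $j$ from pinned sets, lists and vectors $y$. These satisfy
$$\xi_j+\lambda_j+s_j+r_j\le1-3\gamma,\qquad \xi_j\le\bar\eta .$$

**Algorithm ListRounding.**

1. The agents propose independently. Let $Y$ be the union of the pinned sets. Let $O$ be the set of goods whose realized list load exceeds $\lambda_j+\gamma$ or whose realized $y$-load exceeds $s_j+\gamma$.
2. Independently, put each good $j$ in $Z$ with probability $r_j$, in $D$ with probability $s_j+\gamma$, and otherwise in neither. Call $j$ *open* if $j\notin Y\cup Z\cup D$. This has probability $o_j\ge\lambda_j+2\gamma$.
3. Each proposed list takes a fraction $1/(Lo_j)$ of each of its open goods $j\notin O$, scaled down if the total exceeds one. This is a fractional matching of lists to goods. Sample an integral matching with these marginals.
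4. Independently, give each $j\in D\setminus(Y\cup O)$ to at most one agent. An agent whose plan has vector $y$ gets it with probability $y_j/(s_j+\gamma)$.
5. Give each agent her pinned set if it meets neither $Z$ nor another pinned set.

Property 1 and the claim about $H$ are clear. Now condition on the plan of one agent. Step 5 fails with probability at most $K(\bar\eta+\bar\eta/K)\le2K\bar\eta$ for a pinned plan, and never for a plain one. It remains to analyze Steps 3 and 4. The constants in $\Omega(L)$ below depend only on $\varepsilon$ and $\gamma$.

**All her lists are matched.** Each agent contributes at most $kt_0/L$ to the list load of a good, and at most $1/L$ to its $y$-load. By Chernoff's bound, $\Pr[j\in O]\le e^{-\Omega(L)}$.

For a fixed list $W$, consider $\sum_{j\in W}\mathbf 1_{j\text{ open}}/(Lo_j)$. Without the conditioning, its mean is $1$. Resampling one proposal changes $Y$ in at most $2K$ goods, so the Efron–Stein inequality bounds its variance by $(2K+1)/(L\gamma^2)$. For the same reason, the conditioning changes the sum by at most $2K/(L\gamma)$ under the natural coupling.

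Hence each list is unmatched with probability tending to $0$ as $L\to\infty$. For large $L$, all her lists are matched with probability at least $1-\gamma$.

**Her value is preserved.** For a transversal $I$ and a set $J$, let $h_I(J)$ be the expectation of $\hat f(S\cup I,Q)$, where $Q$ contains each $j\in J$ with probability $y_j/(s_j+\gamma)$. The function $h_I$ is monotone submodular, with marginals at most $1/(L\gamma)$. Its expectation at $D$ is at least the value $v$ of the plan. By (F3), $h_I(D)\ge v-\varepsilon$ with probability $1-e^{-\Omega(L)}$.

Fix $D$, and take the weights $w_j$ of (F2) for $h_I$ on $D$. The pinned sets of the other agents have independent weights. Each is at most $K/(L\gamma)$, and their total mean is at most $\bar\eta\le\varepsilon$. So $w(Y)\le2\varepsilon$ with probability $1-e^{-\Omega(L)}$. By Markov's inequality, $w(O)\le\varepsilon$ with probability $1-e^{-\Omega(L)}$.

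There are at most $L^{kt_0}$ transversals. So with probability at least $1-\gamma$, all of them satisfy $h_I(D\setminus(Y\cup O))\ge v-4\varepsilon$, including the one chosen in Step 3. Step 4 uses fresh randomness. By (F3), it loses more than a further $\varepsilon$ with probability at most $\kappa/\varepsilon^2=\gamma$. This proves properties 2 and 3. ∎

*Notes on computation.* The function $\hat f$ is evaluated by submodular minimization. In Lemma 2 we enumerate $S$, the $q$ prefixes, $b$ and the lists, which gives polynomially many candidates. The margin $\varepsilon/4$ in that proof lets us certify their values by sampling. This finds plans satisfying (1) without knowing the bundles. The ellipsoid method on the dual, with this procedure as separation oracle, then finds the fractional solution, as in [CV02]. Sampling errors can be made exponentially unlikely.

## 3 Applications

An agent with share zero may be replaced by a copy of an agent with positive share, so we assume all shares are positive.

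We often cut a random set into disjoint *parcels* by letting each good choose a parcel independently. Increasing events about distinct parcels are negatively associated, so Chernoff's bound applies to them.

### 3.1 Approximating MMS within $1-1/e$

*Proof of Theorem 2.* We prove each part with $O(\varepsilon)$ in place of $\varepsilon$.

**(b)** Suppose first that we know targets $t_i\le\mathrm{MMS}_i$. Put $f_i=\min\{1,v_i/t_i\}$ and $\theta_i=\min\{\alpha,1-\max_jf_i(j)\}$. Then no good is essential. Apply Theorem 1 with
$$\eta_i=\eta=\min\{\eta_0,\varepsilon,10^{-4}K^{-2}\},\qquad \gamma=\eta^2,\qquad r_j=\eta/K .$$
With probability at least $0.98$, at most $300K\eta^2n$ agents fall below $\theta_i-\varepsilon$, and $O(\varepsilon n)$ fall below $\alpha-\varepsilon$.

Cut $Z$ into $\lfloor\eta n/(5K)\rfloor$ parcels of rate $5/n$. By (F1) and Markov's inequality, a parcel is worth at least $\alpha$ to a given agent with probability at least $0.98$. So with high probability every agent values at least half of the parcels at $\alpha$ or more. This exceeds the number of failed agents, so each of them can take such a parcel.

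To find the targets, start with $t_i=v_i(M)$. The algorithm can test both (1) and the probability that a parcel is worth $\alpha$, separately for each agent. A failed test for agent $i$ shows $t_i>\mathrm{MMS}_i$. In that case multiply $t_i$ by $1-\varepsilon$ and restart. This maintains $t_i\ge(1-\varepsilon)\mathrm{MMS}_i$, and the number of restarts is polynomial in the input length.

**(a)** In each run, first give away single goods while some remaining agent values a remaining good at $\alpha t_i$ or more. Removing one agent and one good does not lower the other agents' shares. If at least $\varepsilon n$ agents remain, run (b) on them; now $\theta_i\ge1/e$. Otherwise use [UF23], which gives the remaining agents $10/27>1/e$ of their shares.

**(c)** Let $d=\lceil(1+\varepsilon)n\rceil$, and use targets for $\mathrm{MMS}_i^d$. Give the real agents $\eta_i=0$ and $\theta_i=\alpha$. Add $d-n$ artificial agents with $f_i\equiv1$ and $\eta_i=\eta$. Now argue as in (b), with $\bar\eta$ in place of $\eta$. ∎

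**Remark (optimality).** For every fixed $n$, [MSV08] gives instances with identical valuations, arbitrarily small goods and $\mathrm{MMS}_i=1$ on which polynomially many value queries find only allocations of average value at most $1-(1-1/n)^n+\varepsilon$. So $\alpha$ cannot be increased in (a) or (b). For (c), use the instance with $d$ agents.

### 3.2 Beyond one half

Theorem 1 gives no reserve on goods that are essential for almost everyone. The proof of Theorem 3 depends on whether there are about $2n$ such goods, about $n$, or fewer. The next lemma lets a small number of agents treat the other goods as free.

**Lemma 4.** *For every $a\in(0,1/10)$ there is $C=C(a)$ with the following property. In a unit instance with $n\ge C$, for every $W\subseteq M$, each agent has a set $T_i\subseteq W$ such that*

- *all but $an$ of her bundles $P$ are spanned, meaning $f_i(P\cap W\mid T_i)\le a$;*
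- *$f_i(T_i\mid R(\frac Cn\mathbf 1_W))\le a$ with probability at least $1-a$.*

*Proof.* Let $b=\lceil4/a^2\rceil$, $C=b^2$ and $T=R(\frac bn\mathbf 1_W)$. The function $t\mapsto\mathbb Ef_i(R(t\mathbf 1_W))$ is concave and takes values in $[0,1]$. Hence $\sum_{j\in W}\mathbb Ef_i(j\mid T)\le n/b$, and the expected number of unspanned bundles is at most $an/4$.

The expected marginal of $T$ over $b$ independent copies of itself is at most $1/(b+1)\le a^2/4$. By Markov's inequality, each of the two required properties fails for $T$ with probability at most $1/4$. ∎

To *endow* agent $i$ is to give her a parcel $Z'$ with $f_i(T_i\mid Z')\le a$. Then $f_i(Z'\cup X)\ge f_i(T_i\cup X)-a$ for every $X$.

Cut a random subset of $W$ of density $\zeta\gg(\log n)/n$ into parcels of rate $C/n$. With high probability, at least half of the parcels can endow each agent. So it supports any $\zeta n/(5C)$ endowments, even after $\zeta n/(5C)$ parcels are discarded.

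We also use a dichotomy. Let $E_1,\dots,E_n$ be sets of size at most $bn$, where $b\in\{1,2\}$, and let $e_j$ be the fraction of them containing $j$.

- **(D1)** If $\sum_je_j^2\ge(b-\tau)n$, then $V=\{j:e_j\ge1/2\}$ satisfies $\frac1n\sum_i|E_i\triangle V|\le2\sum_je_j(1-e_j)\le2\tau n$. Hence $\big||V|-bn\big|\le3\tau n$.
- **(D2)** Otherwise, $|\{j:e_j>1-\tau/8\}|\le(b-\tau)n/(1-\tau/4)\le(b-\tau/2)n$.

From now on $f_i=\min\{1,v_i/\mathrm{MMS}_i\}$, $\delta=10^{-10}$, every level is $\frac12+\delta$, and $\rho_0=\frac12+\frac\delta2$. A good is *heavy* for $i$ if $f_i(j)>\frac12-\delta$. An essential good has marginal above $\frac12-\delta$ over the rest of its bundle. So it is heavy, and a bundle has at most two essential goods. If it has two, we call them a *pair*; a pair is worth more than $1-2\delta$. Let $e_j$ be the fraction of agents for whom $j$ is essential.

#### 3.2.1 Almost all bundles contain a pair

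The argument here is in the spirit of rainbow versions of Dirac's theorem [JK20]. The additional difficulty is that the few irregular bundles must be counted exactly.

**Lemma 5.** *There are $\tau>0$ and $n_1$ with the following property. If $n\ge n_1$, every good is worth less than $\rho_0$ to every agent, and $\sum_je_j^2\ge(2-\tau)n$, then every agent can receive $\rho_0$.*

*Proof.* Suppose there is a sequence of counterexamples with $\tau\to0$ and $n\to\infty$. By (D1), there is a set $V_0$ of $(2+o(1))n$ goods that contains $(1-o(1))n$ pairs of the average agent.

**Step 1: typical agents.** Two goods are *close* for agent $i$ if both are heavy and together they are worth at most $\frac12+2\delta$. By submodularity, two goods $b,b'$ close to the same good satisfy $f_i(b\mid b')\le6\delta$. In particular, they do not form a pair.

Call the sequence *clustered* if there are a good $y_0$ and a set $B_0\subseteq V_0$ of at least $(1-o(1))n$ goods, each close to $y_0$ for $(1-o(1))n$ agents. After passing to a subsequence, either the sequence is clustered or none of its subsequences is.

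In the clustered case, the goods close to $y_0$ lie in distinct pairs. So all but $o(n^2)$ of the agents' pairs have the form $(a,b)$, with $a\notin B_0$, $b\in B_0$, and $b$ close to $y_0$. Retain only these. Any two retained pairs $(a,b),(a',b')$ of agent $i$ satisfy
$$f_i(\{a,b'\})\ge1-8\delta.\tag{2}$$
In the unclustered case, retain all pairs and order each arbitrarily.

Let $V$ consist of the goods of $V_0$ that lie in a retained pair of $(1-o(1))n$ agents. A retained pair inside $V$ is *regular*, and so is its bundle. An agent is *typical* if she has $(1-o(1))n$ regular pairs. If these error terms decay slowly enough, Markov's inequality shows that $|V|=(2+o(1))n$ and that all but $o(n)$ agents are typical.

Put $A=V\setminus B_0$ and $B=V\cap B_0$ in the clustered case. Put $A=B=V$ otherwise.

**Step 2: substitutes for missing goods.** For a typical agent $i$, average over her regular pairs $(a,b)$ to define
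$$f_i^A(X)=\operatorname{avg} f_i(X\mid b),\qquad f_i^B(X)=\operatorname{avg} f_i(X\mid a).$$
Call $X$ an *$A$-token* for $i$ if $f_i^A(X)\ge4\delta$. Then $f_i(X+b)\ge\rho_0$ for at least a $2\delta$ fraction of her regular pairs. An *$A$-source* is a set $Q$ with $f_i^A(Q)\ge1/5$ in which no single good is an $A$-token. Define $B$-tokens and $B$-sources symmetrically.

From each bundle $P$, agent $i$ makes one selection for role $A$ and one for role $B$. From a regular bundle she selects $a$ and $b$. From any other bundle she selects, for each role, a single-good token or a source. The selected single goods must be distinct and lie outside the selected sources.

This is possible. Note that $f_i^A(P),f_i^B(P)\ge0.49$. If $P$ has distinct single-good tokens for the two roles, she selects them. Otherwise there are two cases.

- Suppose $P$ has no single-good token for some role, say $A$. If it has a single-good $B$-token $j$, she selects $j$ and the $A$-source $P-j$. If not, $P$ is a source for both roles.
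- Suppose one good $j$ is the only single-good token for both roles. Put $Q=P-j$. By submodularity,
$$f_i^A(Q)+f_i^B(Q)\ge f_i(Q)+(1-2\delta)-2\rho_0\ge0.45 .$$
So $Q$ is a source for one role, and $j$ takes the other.

Let $\beta\to0$ slowly. Let $\hat A$ consist of $A$ and the goods selected singly for role $A$ by at least $\beta n$ agents. Define $\hat B$ likewise. We choose $\beta$ so that $|\hat A\setminus A|$, $|\hat B\setminus B|$ and the number of irregular bundles of a typical agent are all $o(\beta n)$.

A good selected for role $A$ is *rare* if it is not in $\hat A$, and similarly for $B$. For each role there are three kinds of exceptional selection: sources, rare goods inside $\hat A\cup\hat B$, and rare goods outside it. Let their average numbers per typical agent be $z_A,z_A^{\rm in},z_A^{\rm out}$ and $z_B,z_B^{\rm in},z_B^{\rm out}$. Let $m(Y)$ be the average number of goods of $Y$ in an agent's sources. Counting each agent's selections and averaging gives
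$$|\hat A|\ge n-z_A-z_A^{\rm in}-z_A^{\rm out}+m(\hat A),\tag{3}$$
the symmetric inequality for $\hat B$, and
$$|\hat A\cup\hat B|\ge2n-z_A-z_B-z_A^{\rm out}-z_B^{\rm out}+m(\hat A\cup\hat B).\tag{4}$$

**Step 3: sampling tokens.** Apply Lemma 4 with $W=M\setminus(\hat A\cup\hat B)$ and $a=1/100$. Set aside a random subset of $W$ of density $o(1)$, large enough to endow all atypical agents.

For each of the six kinds whose average $z$ is at least $0.1$, draw $\lceil10z\rceil\le20z$ selections of that kind, uniformly and independently. A drawn rare good is itself the sample. For a drawn source, suppose its agent has $d$ sources for that role. The sample then takes each good of these $d$ sources with probability $p/d$, where $p=10^{-5}$.

Delete from each sample the goods that are set aside or occur in another sample. A sample *succeeds* if it is still a token and its agent was drawn only once.

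Each sample succeeds with probability at least $0.99$, for the following reasons.

- A fixed good is set aside or occurs in another sample with probability at most $40p+o(1)$. A fixed agent is drawn again with probability $o(1)$. This settles rare goods.
- A source sample has mean value at least $p/6$ for its role, by (F1). By (F3), it falls below $p/12$ with probability at most $96\delta/p<10^{-3}$. By (F2), the deletions remove more than half of its value with probability at most $80p+o(1)$. Finally, $p/24\ge4\delta$.

For each $Y\in\{\hat A,\hat B,\hat A\cup\hat B\}$, the source samples contain at most $40p\,m(Y)$ goods of $Y$ in expectation. By Markov's inequality, we can fix an outcome in which the endowments are available, each sampled kind has at least $z$ successes, and the source samples use at most $m(Y)$ goods of each $Y$.

Remove from $\hat A$ and $\hat B$ the goods of successful source samples. Add each successful rare good to the set of its role. Call the results $A'$ and $B'$. Let $x$ and $y$ count the successful source samples for roles $A$ and $B$. The unsampled kinds contribute less than $1$ to each of (3) and (4). By integrality,
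$$|A'|\ge n-x,\qquad|B'|\ge n-y,\qquad|A'\cup B'|\ge2n-x-y .$$
Hence there are disjoint sets $A^*\subseteq A'$ and $B^*\subseteq B'$ of sizes $n-x$ and $n-y$.

**Step 4: exceptional agents.** Each good of $A^*\setminus A$ or $B^*\setminus B$ is a token for its role, either for its sampled agent or for at least $\beta n$ agents. So these goods and the successful source samples can be given to distinct agents.

Complete each $A$-token with a good of $B^*\cap B$, and each $B$-token with a good of $A^*\cap A$. In the unclustered case, use any good of $(A^*\cup B^*)\cap V$. This can be done greedily, since each token has $\Omega(n)$ partners and only $o(n)$ are unavailable.

Now $n'=(1-o(1))n$ agents and a set $U\subseteq V$ of $2n'$ goods remain. In the clustered case, $U$ has $n'$ goods on each of the sides $A$ and $B$. In the unclustered case, split $U$ into two equal sides arbitrarily.

We serve the atypical agents one at a time, each with an endowment and one good from each side. Put $g=f_i(T_i\cup\cdot)$. At least $0.98n$ bundles of agent $i$ are spanned and satisfy $P\setminus W\subseteq U$. These have $g(P\cap U)\ge0.99$. If one of them has at most one good on each side, use it, padding if necessary.

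Otherwise, at least $0.94n$ of them have exactly two goods of $U$, both on the same side. A side holds at most $n/2$ of these, so there are such sets $\{a,a'\}$ and $\{b,b'\}$ on opposite sides. We may assume $g(a)\ge0.49$. Then $g(\{a,b\})+g(\{a,b'\})\ge0.99+0.49$, so one of these two sets suffices.

**Step 5: the remaining agents.** Only typical agents remain, with exactly two goods per agent. In the clustered case, Hall's theorem matches the agents to the goods on each side so that every agent gets a good from one of her retained pairs. Indeed, both bipartite graphs have minimum degree $(1-o(1))n$. By (2), we are done.

In the unclustered case, call two goods *adjacent* for $i$ if together they are worth at least $\rho_0$. By submodularity, a heavy good is adjacent to an end of each of her pairs.

Give the agents distinct, uniformly random first goods, and let $U_2$ be the set of other goods. Standard concentration for random permutations gives an outcome in which the following quantities are all within $o(n)$ of their means:

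- the intersections of $U_2$ with any polynomially many sets fixed in advance;
- for each good, the number of agents whose first good is adjacent to it;
- for each two goods, the number of agents whose first good is adjacent to neither.

With $o(n)$ swaps of first goods, we can make each first good heavy for its owner. Join an agent to $y\in U_2$ if $y$ is adjacent to her first good. All degrees are at least $(\frac12-o(1))n$. A perfect matching finishes the proof.

If there is none, Hall's theorem gives a set of agents and a set $J\subseteq U_2$, both of size $(\frac12+o(1))n$, with no edges between them. Fix $y_0\in J$ and take $y\in J$. For the average agent, at least a $\frac12-o(1)$ fraction of $U$ is adjacent to neither $y_0$ nor $y$. This fraction is at most $\frac12+o(1)$ whenever $y_0$ is heavy for her.

So for $(1-o(1))n$ agents, $y_0$ and $y$ are heavy and some heavy good $j$ is adjacent to neither. For these agents,
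$$f_i(\{y_0,y\})\le2\rho_0-f_i(j)\le\tfrac12+2\delta .$$
Thus the set of goods that are close to $y_0$ for $(1-o(1))n$ agents contains $J$. For each $y_0$ this set is fixed in advance, so it has size at least $(1-o(1))n$. The sequence is therefore clustered, a contradiction. ∎

#### 3.2.2 All instances without large goods

**Lemma 6.** *There are $c\in(0,\delta/2]$ and $n_2$ with the following property. If $n\ge n_2$ and every good is worth less than $\rho=\frac12+c$ to every agent, then every agent can receive $\rho$.*

*Proof.* Take $\tau$ from Lemma 5. By that lemma and (D2), we may assume that $H_0=\{j:e_j>1-\tau/8\}$ has at most $(2-\tau/2)n$ goods. Each agent then has at least $\tau n/4$ bundles with at most one good of $H_0$. The part of such a bundle outside $H_0$ is worth more than $1-\rho$.

Apply Lemma 4 with $W=M\setminus H_0$ and $a=\min\{\delta,\tau\}/10$. It gives a constant $C_1$ and sets $T_i$ with $f_i(T_i)\ge0.45$. Put $g_i=f_i(T_i\cup\cdot)$. With respect to $g_i$, a bundle has at most one essential good, and such a good has $g_i(j)\ge0.9$. Let $h_j\le e_j$ be the fraction of agents for whom $j$ is essential with respect to $g_i$.

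We apply Theorem 1 with $\varepsilon=\delta/4$. Given a small $\eta>0$, put
$$\gamma=\eta^2,\qquad \zeta_0=\frac{\eta\tau}{32K},\qquad \lambda=\frac{\zeta_0}{10C_1}.$$
A random set of $\lambda n$ *assisted* agents use the function $g_i$ and the rate $\eta_0$. The others use $f_i$ and the rate $\eta$. By Chernoff's bound, we may assume that the frequencies $h_j$ among assisted agents are correct up to $o(1)$, since at most $n^2$ of them are nonzero.

Half of the permitted reserve provides density $\zeta_0$ outside $H_0$. This supports $2\lambda n$ endowments with the sets $T_i$, and we endow every assisted agent. The other half provides density $\lambda\eta_0(1-h_j-o(1))/(2K)$ on good $j$. With probability at least $0.99$, all but $O(\eta^2n)$ agents reach $\rho_0$. Until $c$ is chosen, all implicit constants are absolute; in particular $\lambda=\Theta(\eta)$.

Let $\tau'>0$ be a constant, fixed in Case 2.

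**Case 1: $\sum_jh_j^2<(1-\tau')n$.** By (D2), $H=\{j:h_j>1-\tau'/8\}$ has at most $(1-\tau'/2)n$ goods. So every agent has at least $\tau'n/2$ bundles avoiding $H$. Apply Lemma 4 with $W=M\setminus H$ and $a=\tau'/4$. One of these bundles is spanned, so an endowment alone is worth at least $1-\tau'/2$.

The reserve has density $\Omega(\eta\tau')$ outside $H$, and so supports $\Omega(\eta\tau'n/C(\tau'/4))$ endowments. If $\eta$ is small in terms of $\tau'$, this serves all the failed agents.

**Case 2: $\sum_jh_j^2\ge(1-\tau')n$.** Let $H=\{j:h_j\ge1/2\}$. By (D1), $\big||H|-n\big|\le3\tau'n$ and $|H\setminus H_0|=O(\tau'n)$. Also, for some $n'=(1-O(\sqrt{\tau'}))n$, there are $n'$ agents who each have $n'$ bundles containing exactly one good of $H$.

Apply Theorem 1 as above to these agents and bundles, with the set $H$. All frequencies change by $O(\sqrt{\tau'})$, so the density $\zeta_0$ is still available. So is a density $\zeta=\lambda\eta_0/(8K)=\Theta(\eta)$ outside $H$, which we split into three equal parts. Discard the parcels for the sets $T_i$ that meet $H$. Every served agent now holds at most one good of $H$, and $O(\eta^2+\sqrt{\tau'})n$ agents are unserved.

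Fix $\eta$ to be a sufficiently small absolute constant. Then set $c=\min\{\delta/2,\zeta/10^5\}$, and finally take $\tau'$ sufficiently small.

*Serving $d=\max\{0,n-|H|\}$ agents without $H$.* Apply Lemma 4 with $W=M\setminus H$ and $a=c$ to obtain sets $T_i'$. Every agent has a spanned bundle with at most one good of $H$, so $f_i(T_i')\ge\frac12-2c$. Call $X\subseteq M\setminus H$ a *top-up* for $i$ if $f_i(T'_i\cup X)\ge\rho+c$.

Before any sampling, greedily give disjoint top-ups of at most one good to distinct agents, stopping after $d$ of them. Suppose $d'>0$ top-ups are still missing. Every other agent has $d'$ bundles avoiding $H$ and the goods just taken. Over $T_i'$, each of these bundles has marginal at least $0.49$, and each of their goods has marginal below $4c$.

Choose $2d'$ such agents, and cut the first part of the reserve into $2d'$ parcels, one for each. Restricted to its agent's $d'$ bundles, a parcel has expected marginal at least $\zeta/15$, by (F1). By (F3), it fails to be a top-up with probability at most $240c/\zeta$. So with probability at least $0.99$, at least $d'$ of the parcels are top-ups.

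Endow the $d$ agents holding top-ups from the second part of the reserve. This is possible because $\tau'$ is small in terms of $c$. These agents release any earlier sets. The single-good top-ups destroy at most $d$ sets or parcels, which we discard.

*Serving the rest.* Now $d$ served agents hold no good of $H$, and every other served agent holds at most one. So while some agent $i$ is unserved, some good $x\in H$ is free.

Apply Lemma 4 with $W=M\setminus H$ and $a=1/100$, drawing these endowments from the third part of the reserve. If a spanned bundle of $i$ avoids $H$, an endowment alone serves her. Otherwise, at least $0.96n$ of her spanned bundles contain exactly one good of $H$. Any one of these goods serves her together with an endowment. If one of them is free, she takes it.

If none is free, they have $0.96n$ distinct holders. Since $h_x\ge1/2$, some holder $i'$ has $g_{i'}(x)\ge0.9$. Agent $i$ takes the good of $H$ held by $i'$, with an endowment. Agent $i'$ gives up her set and takes $x$, with an endowment for $T_{i'}$.

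Each step serves one more agent, uses at most two endowments, and preserves the bounds on goods of $H$. There are $O(\eta^2+\sqrt{\tau'})n$ steps, and $\Omega(\eta n)$ endowments of both types are available. So every agent is served. ∎

#### 3.2.3 Large goods

Giving away large goods may leave only a few agents. In that event we use the freedom to choose which agents are left. The factor $1-1/e$ in the next proof comes from the same calculation as in fair contention resolution [FV10].

**Lemma 7.** *For every $u$ there is $N(u)$ with the following property. Among any $N(u)$ agents who each have $u$ disjoint bundles of value $1$, some $u$ can receive disjoint sets of value at least $0.58$.*

*Proof.* Order each bundle greedily. An agent's marginals sum to at most $u$, and the harmonic series diverges. So for some $k$ bounded in terms of $u$, the $k$-th marginal of each of her bundles is at most $1/(100uk)$. Pass to agents with the same $k$. Call the first $k$ goods of a bundle its core and the rest its tail.

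By the sunflower lemma and pigeonhole, we can pass to many agents for whom the $\ell$-th core of one is disjoint from the $\ell'$-th core of another whenever $\ell\ne\ell'$. Let $w^a_\ell$ be the vector of marginals on the $\ell$-th tail of agent $a$, scaled to sum to one. If it is zero, use a private dummy good.

We claim that some agents $a_1<\dots<a_u$ have a fractional allocation giving each $a_\ell$ at least $0.6$ under $w^{a_\ell}_\ell$. Suppose not. By LP duality, each such tuple has a probability vector $\lambda$, from a fixed finite net, with
$$\sum_j\max_\ell\lambda_\ell w^{a_\ell}_\ell(j)<0.61.\tag{5}$$
By Ramsey's theorem, we may assume the same $\lambda$ works for all tuples.

Let $E^a_\ell=\{(j,t):0<t<\lambda_\ell w^a_\ell(j)\}$. This set has measure $\lambda_\ell$, and the left side of (5) is the measure of $\bigcup_\ell E^{a_\ell}_\ell$. For a fixed $a$, the sets $E^a_\ell$ are disjoint. By Ramsey's theorem again, we may assume that for each $\ell$, the measure of $E_\ell^a\cap E_\ell^{a'}$ is nearly the same for all $a\neq a'$.

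Split the agents into $u$ large consecutive blocks. Let $q_\ell$ and $q'_\ell$ be the averages of the indicator of $E^a_\ell$ over block $\ell$ and block $1$, respectively. Expanding the square shows that $\|q_\ell-q'_\ell\|_2$ can be made arbitrarily small. Put $q=\sum_\ell q_\ell$ and $q'=\sum_\ell q'_\ell$. Then $q'\le1$, $q\le u$, and both have integral $1$.

Choose $a_\ell$ uniformly from block $\ell$. The expected measure of the union is at least $\int(1-e^{-q})=1-\int\psi(q)$, where $\psi(t)=t-1+e^{-t}$. We have $\psi(q')\le q'/e$ and $|\psi(q)-\psi(q')|\le(q+q')|q-q'|$. By Cauchy–Schwarz, the expectation is at least $\alpha-o(1)$. This contradicts (5).

Give $a_\ell$ her $\ell$-th core, and round the fractional allocation of the tails by Lemma 1, using the unscaled marginals as additive values. Rounding, and removing the goods of the other cores, each cost at most $0.01$. By (F2), each agent keeps at least $0.58$. ∎

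*Proof of Theorem 3.* Let $\rho=\frac12+c$ be as in Lemma 6. Take a maximal matching of agents to goods worth at least $\rho$ to them. Let $H$ be the set of matched goods, and let $u=n-|H|$. Every agent has $u$ bundles avoiding $H$. If $u=0$ we are done, and if $u\ge n_2$ we apply Lemma 6 to the unmatched agents.

Suppose $0<u<n_2$. Apply Lemma 4 with $W=M\setminus H$ and $a=1/(100u)$. Consider an unmatched agent. If one of her spanned bundles avoids $H$, an endowment alone serves her. Otherwise, at least $(1-3a)n$ of her spanned bundles contain exactly one good of $H$. So at least $0.9n$ goods of $H$ serve every unmatched agent, when combined with an endowment.

Apply Lemma 7 to the holders of these goods, using their bundles that avoid $H$. This gives $u$ holders disjoint sets outside $H$, each of value at least $0.58$. Give their former goods to the unmatched agents.

Finally, sample $u$ disjoint parcels from $M\setminus H$, each at rate $C(a)/n$. With probability at least $0.99$, they endow all the unmatched agents. By (F2), removing them costs each of the $u$ former holders $O(1/n)$ in expectation. For large $n$, there is thus an outcome in which every agent has value at least $\rho$. ∎

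## References

- [B26] K. Boehmer. Submodular max-min allocation under identical valuations. SWAT 2026; arXiv:2604.12417.
- [BK20] S. Barman, S. K. Krishnamurthy. Approximation algorithms for maximin fair division. ACM TEAC, 2020.
- [CCPV11] G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. SIAM J. Comput., 2011.
- [CKKM24] C. Chekuri, P. Kulkarni, R. Kulkarni, R. Mehta. 1/2-approximate MMS allocation for separable piecewise linear concave valuations. AAAI 2024.
- [CKMV25] C. Chekuri, P. Kulkarni, R. Mehta, J. Vondrák. Cycle cancellation for submodular fractional allocations and applications. arXiv:2511.21099.
- [CV02] R. Carr, S. Vempala. Randomized metarounding. Random Structures & Algorithms, 2002.
- [CVZ10] C. Chekuri, J. Vondrák, R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS 2010.
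- [E64] P. Erdős. On extremal problems of graphs and generalized graphs. Israel J. Math., 1964.
- [FG26] U. Feige, V. Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360.
- [FV10] U. Feige, J. Vondrák. The submodular welfare problem with demand queries. Theory of Computing, 2010.
- [GHSSY18] M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, H. Yami. Fair allocation of indivisible goods: improvements and generalizations. EC 2018.
- [JK20] F. Joos, J. Kim. On a rainbow version of Dirac's theorem. Bull. London Math. Soc., 2020.
- [MSV08] V. Mirrokni, M. Schapira, J. Vondrák. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. EC 2008.
- [RRS09] V. Rödl, A. Ruciński, E. Szemerédi. Perfect matchings in large uniform hypergraphs with large minimum collective degree. J. Combin. Theory Ser. A, 2009.
- [UF23] G. Ben Uziahu, U. Feige. On fair allocation of indivisible goods to submodular agents. arXiv:2303.12444.
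- [V10] J. Vondrák. A note on concentration of submodular functions. arXiv:1005.2791.
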